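# Short proofs of self-adjointness, localization of binding and positivity for anisotropic multipolar inverse-square potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Marchini and Terracini proved three main theorems on Schrödinger operators with several anisotropic inverse-square singularities: a criterion for essential self-adjointness, localization of binding, and a characterization of positivity up to compact perturbations. We give short, self-contained proofs of all three at full strength. The first follows from two explicit test functions, and the other two from one logarithmic partition of unity. The argument also gives a necessary and sufficient condition for uniform localization of binding.

## 1. Introduction

Let $N\ge3$, $\kappa=(N-2)/2$ and $\mathbb S=\mathbb S^{N-1}$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb R^N)$. For real $h\in L^\infty(\mathbb S)$, let $\mu_1(h)$ be the first eigenvalue of $-\Delta_{\mathbb S}-h$, and put
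$$U_h(x)=\frac{h(x/|x|)}{|x|^2},\qquad \beta(h)=\kappa^2+\mu_1(h).$$
We consider real potentials
$$V=\sum_{i=1}^k \mathbf 1_{B(a_i,r_i)}\,U_{h_i}(\cdot-a_i)+\mathbf 1_{\{|x|\ge R\}}\,U_{h_\infty}+W, \tag{1}$$
where the $a_i$ are distinct, $r_i,R>0$ and $W\in L^{N/2}\cap L^\infty$. Set
$$\mu(V)=\inf_{0\ne u\in\mathcal D^{1,2}(\mathbb R^N)}\frac{\|\nabla u\|^2-\int Vu^2}{\|\nabla u\|^2}.$$
The class $\mathcal V$ of [FMT] consists of the potentials (1) with $\beta(h_i)>0$ for $i=1,\dots,k,\infty$. We do not need this standing assumption.

**Theorem A** ([FMT, Theorem 1.7]). *Let $V$ have the form (1). Then $-\Delta-V$ is essentially self-adjoint on $C_c^\infty(\mathbb R^N\setminus\{a_1,\dots,a_k\})$ if and only if $\beta(h_i)\ge1$ for $i=1,\dots,k$.*

**Theorem B** ([FMT, Theorem 1.6]). *Let $V_1,V_2$ have the form (1), with coefficients $h^1_\infty,h^2_\infty$ at infinity. Suppose that $\mu(V_1),\mu(V_2)>0$ and*
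$$\operatorname{ess\,sup}(h^1_\infty)^++\operatorname{ess\,sup}(h^2_\infty)^+<\kappa^2. \tag{2}$$
*Then $\mu(V_1+V_2(\cdot-y))>0$ whenever $|y|$ is sufficiently large.*

**Theorem C** ([FMT, Theorem 1.4]). *Let $V$ have the form (1). Then $\beta(h_i)>0$ for $i=1,\dots,k,\infty$ if and only if $\mu(V-\widetilde W)>0$ for some $\widetilde W\in L^{N/2}\cap L^\infty$.*

### Previous proofs

The proof of Theorem A in [FMT] uses Theorem C, the pointwise asymptotics of solutions from a companion paper, smoothing of the $h_i$, and gradient estimates. It needs a further perturbation at the endpoint $\beta=1$.

Two other routes are available. One combines the decoupling theorem for deficiency indices of Gesztesy, Mitrea, Nenciu and Teschl [GMNT] with separation of variables and Weyl's limit-point theory; see Allan and Gesztesy [AG] for dipoles. The other gives only sufficiency. It combines a Hardy inequality with Agmon's identity, as in Nenciu and Nenciu [NN], who refine earlier criteria of Brusentsev. The simplest version I know is that of Colin de Verdière and Truc [CT, §4.1], which uses a five-piece weight with two parameters and two error layers.

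Localization of binding goes back to Ovchinnikov and Sigal. It was proved by Simon [Si] for compactly supported potentials, by Pinchover [P] in a Kato-class setting, and in [FMT0] for isotropic inverse-square potentials.

The only proofs of Theorems B and C that I know are those of [FMT]. They construct positive supersolutions glued along deformed spheres. Theorem B also needs existence of minimizers, two perturbation theorems, and the asymptotics of solutions. The later fractional analogue [FMO] follows the same supersolution strategy.

### What is new

1. **Sufficiency in Theorem A.** We follow the Hardy–Agmon strategy, but use the single weight $(d-\varepsilon(1+|x|))^+$, where $d$ is the truncated distance to the poles. It treats all poles, infinity and the endpoint at once. No partition of unity or error-layer estimate is needed.
2. **Necessity in Theorem A.** One explicit function shows that the adjoint is not symmetric. This is the classical Wronskian computation, done directly for the multipolar operator, so no decoupling theorem is needed.
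3. **Theorems B and C.** One elementary inequality (Lemma 1) replaces the supersolutions, minimizers, perturbation theorems and asymptotics. It uses the IMS formula, applied to separated singularities in [Mo, BDE], with the slowly varying cutoffs familiar from the few-body work of Vugalter and Zhislin.
4. **Stronger conclusions.** The "shattering lemma" [FMT, Lemma 1.3] holds with round balls. Theorem D below gives the exact condition that replaces (2).

We use no result of [FMT]. Besides elementary facts about Sobolev spaces, we use Sobolev's inequality, the existence of an eigenfunction for $\mu_1(h)$, and the following basic criterion [RS, Theorem X.26]: *a densely defined symmetric operator $H\ge1$ is essentially self-adjoint if $\ker H^*=\{0\}$.*

## 2. Proof of Theorem A

Choose $\rho>0$ so that the balls $B_i=B(a_i,\rho)$ are disjoint. Then
$$V=\sum_i\mathbf 1_{B_i}U_{h_i}(\cdot-a_i)+b,\qquad b\in L^\infty. \tag{3}$$
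Let $\Omega=\mathbb R^N\setminus\{a_i\}_i$, and let $T=-\Delta-V$ with domain $C_c^\infty(\Omega)$. Put
$$d(x)=\min\Big\{\rho,\ \min_i|x-a_i|\Big\}.$$
This function is 1-Lipschitz. It equals $|x-a_i|$ on $B_i$ and $\rho$ outside the balls.

### Hardy's inequality on a ball

Write $r=|x|$. On $B=B(0,\rho)$, the radial field $X=\kappa(r^{-2}-\rho^{-2})x$ satisfies
$$|X|\le\kappa/r,\qquad \operatorname{div}X=2\kappa^2r^{-2}-N\kappa\rho^{-2},\qquad X|_{\partial B}=0.$$
It has no flux at the origin because $N\ge3$. For $v\in C_c^\infty(\mathbb R^N)$, integration by parts gives
$$\int_B|v|^2\operatorname{div}X=-2\operatorname{Re}\int_B\bar v\,X\cdot\nabla v\le\int_B\Big(|\partial_rv|^2+\kappa^2\frac{|v|^2}{r^2}\Big).$$
That is,
$$\kappa^2\int_B\frac{|v|^2}{r^2}\le\int_B|\partial_rv|^2+\frac{N\kappa}{\rho^2}\int_B|v|^2. \tag{4}$$
Letting $\rho\to\infty$ gives the usual Hardy inequality
$$\kappa^2\|v/r\|^2\le\|\partial_rv\|^2. \tag{5}$$

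### Sufficiency

Suppose that $\beta(h_i)\ge1$ for every pole. In polar coordinates about $a_i$ we have $|\nabla v|^2=|\partial_rv|^2+r^{-2}|\nabla_{\mathbb S}v|^2$. Apply (4) to the radial part, and the variational characterization of $\mu_1(h_i)$ on each sphere. This gives
$$\int_{B_i}\Big(|\nabla v|^2-U_{h_i}(\cdot-a_i)|v|^2+\frac{N\kappa}{\rho^2}|v|^2\Big)\ge\beta(h_i)\int_{B_i}\frac{|v|^2}{d^2}.$$
Outside the balls, $N\kappa\rho^{-2}\ge d^{-2}$. So, with $c=1+\|b\|_\infty+N\kappa\rho^{-2}$, summing gives
$$\int\big(|\nabla v|^2+(c-V)|v|^2\big)\ge\|v\|^2+\|v/d\|^2. \tag{6}$$
In particular $T+c\ge1$. By mollification, (6) holds for every $v\in H^1$ with compact support in $\Omega$.

Let $u\in\ker(T^*+c)$. We must show that $u=0$, and we may assume that $u$ is real. We have $u\in L^2$ and $\Delta u=(c-V)u\in L^2_{\rm loc}(\Omega)$. Hence $u\in H^1_{\rm loc}(\Omega)$, because for $\zeta\in C_c^\infty(\Omega)$
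$$\Delta(\zeta u)=\zeta\Delta u+2\operatorname{div}(u\nabla\zeta)-u\Delta\zeta\in H^{-1}(\mathbb R^N).$$

For $\varepsilon>0$ let
$$f=\big(d-\varepsilon(1+|x|)\big)^+.$$
Then $f$ is $(1+\varepsilon)$-Lipschitz, has compact support in $\Omega$, and increases to $d$ as $\varepsilon\downarrow0$. Test the equation for $u$ with $f^2u$ and use Agmon's identity
$$|\nabla(fu)|^2=\nabla u\cdot\nabla(f^2u)+u^2|\nabla f|^2.$$
Together with (6), this yields
$$\|fu\|^2+\|fu/d\|^2\le\int\big(|\nabla(fu)|^2+(c-V)f^2u^2\big)=\int u^2|\nabla f|^2\le(1+\varepsilon)^2\|u\|^2.$$
By monotone convergence, $\int d^2u^2+\|u\|^2\le\|u\|^2$. Thus $u=0$.

### Necessity

Suppose that $\beta:=\beta(h_i)<1$ for some $i$, and translate so that $a_i=0$. Let $\psi$ be a real, $L^2$-normalized eigenfunction for $\mu_1(h_i)$. Let $g_0$ solve
$$g_0''=\beta g_0,\qquad g_0(0)=1,\qquad g_0'(0)=\sqrt{-1}.$$
The Wronskian $\operatorname{Im}(\bar g_0g_0')$ is identically $1$. Choose a smooth function $g$ that equals $g_0$ near $-\infty$ and vanishes on $[\log(\rho/2),\infty)$. Put
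$$w(x)=r^{-\kappa}g(s)\,\psi(x/r),\qquad s=\log r.$$
Since $\Delta=r^{-2}(\partial_s^2+2\kappa\partial_s+\Delta_{\mathbb S})$, we have, as distributions on $\Omega$,
$$(-\Delta-V)w=r^{-\kappa-2}(-g''+\beta g)\psi-bw. \tag{7}$$

The function $g_0$ is a linear combination of $e^{\pm\sqrt\beta s}$, or of $1$ and $s$ if $\beta=0$. Since $|\operatorname{Re}\sqrt\beta|<1$,
$$\|w\|^2=\int_{\mathbb R}|g|^2e^{2s}\,ds<\infty.$$
The right side of (7) is also in $L^2$, because $-g''+\beta g$ has compact support. Hence $w\in D(T^*)$, and
$$\operatorname{Im}\int\bar w\,T^*w=-\operatorname{Im}\int_{\mathbb R}\bar gg''\,ds=-\big[\operatorname{Im}(\bar gg')\big]_{-\infty}^{+\infty}=1.$$
So $T^*$ is not symmetric, and $T$ is not essentially self-adjoint. ∎

**Remark.** The proof used only (3). It applies verbatim to countably many uniformly separated poles. It therefore also gives the reticular theorem of [FMT, §6], without the smoothness and summability hypotheses made there. This extension can also be obtained from [GMNT].

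## 3. A localization inequality

From now on all functions are real. We consider potentials $P$ satisfying $\int|P|u^2\le C\|\nabla u\|^2$ on $\mathcal D^{1,2}$. Every potential below has this property, by (5) and Sobolev's inequality $S\|u\|_{2N/(N-2)}^2\le\|\nabla u\|^2$.

Let $\Lambda(P)$ be the least $\Lambda\ge0$ such that
$$\int Pu^2\le\Lambda\|\nabla u\|^2\qquad\text{for all }u\in\mathcal D^{1,2}.$$
By density, it suffices to test with $u\in C_c^\infty(\mathbb R^N)$. We have $\Lambda(P)=(1-\mu(P))^+$, so
$$\mu(P)>0\iff\Lambda(P)<1.$$
The functional $\Lambda$ is subadditive and translation invariant.

Write $[P]_G=S^{-1}\|P\|_{L^{N/2}(G)}$. Hölder's and Sobolev's inequalities give
$$\Big|\int Pu^2\Big|\le[P]_G\,\|\nabla u\|^2\qquad\text{if }u=0\text{ outside }G. \tag{8}$$

Fix $L>1$. Define the *core* of a ball $\{|x-z|<t\}$ to be $\{|x-z|<t/L\}$. Define the core of an exterior region $\{|x-z|>t\}$ to be $\{|x-z|>Lt\}$.

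**Lemma 1.** *Let $G_1,\dots,G_m$ be pairwise disjoint balls or exterior regions, and let $G_0$ be the complement of the union of their cores. For any potentials $P,P_0,\dots,P_m$,*
$$\Lambda(P)\le\Big(1+\frac{m\pi^2}{(2\kappa\log L)^2}\Big)\max_{0\le j\le m}\Big(\Lambda(P_j)+[P-P_j]_{G_j}\Big).$$

*Proof.* For $j\ge1$, let $z_j$ be the centre of $G_j$. Let $\phi_j$ be the continuous function that equals $\pi/2$ on the core of $G_j$, vanishes outside $G_j$, and is affine in $\log|x-z_j|$ in between. Then
$$|\nabla\phi_j|\le\frac{\pi}{2\log L}\,\frac1{|x-z_j|}.$$
Given $u\in C_c^\infty(\mathbb R^N)$, put
$$u_0=u\cos(\phi_1+\dots+\phi_m),\qquad u_j=u\sin\phi_j\quad(j\ge1).$$
Each $u_j$, including $u_0$, vanishes outside $G_j$. At each point at most one $\phi_j$ is nonzero, so almost everywhere
$$\sum_{j=0}^m u_j^2=u^2,\qquad\sum_{j=0}^m|\nabla u_j|^2=|\nabla u|^2+u^2\sum_{j=1}^m|\nabla\phi_j|^2.$$
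Let $M$ be the maximum in the statement. Using (8), and then (5) about each $z_j$, we get
$$\int Pu^2=\sum_{j=0}^m\int Pu_j^2\le M\sum_{j=0}^m\|\nabla u_j\|^2\le M\Big(1+\frac{m\pi^2}{(2\kappa\log L)^2}\Big)\|\nabla u\|^2.\qquad∎$$

## 4. Proof of Theorem B

Write $U_j=U_{h^j_\infty}$, so that $V_j=U_j+W_j$ outside a fixed ball. For large $|y|$, let $L=|y|^{1/3}>2$ and take
$$G_1=B(0,L^2),\qquad G_2=B(y,L^2).$$
These balls are disjoint, and $G_0=\{|x|\ge L,\ |x-y|\ge L\}$. Set
$$P=V_1+V_2(\cdot-y),\qquad P_0=U_1+U_2(\cdot-y),\qquad P_1=V_1,\qquad P_2=V_2(\cdot-y).$$

Since $W_j\in L^{N/2}$, the quantity $\tau(L)=[W_1]_{\{|x|\ge L\}}+[W_2]_{\{|x|\ge L\}}$ tends to $0$. The three errors in Lemma 1 are estimated as follows.

- On $G_0$ we have $P-P_0=W_1+W_2(\cdot-y)$. So $[P-P_0]_{G_0}\le\tau(L)$.
- On $G_1$ we have $|x-y|\ge L^3/2\ge L$ and $P-P_1=(U_2+W_2)(\cdot-y)$. So
$$[P-P_1]_{G_1}\le CL^{-6}|G_1|^{2/N}+\tau(L)=C'L^{-2}+\tau(L).$$
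- The same estimate applies to $[P-P_2]_{G_2}$.

By subadditivity and (5),
$$\Lambda(P_0)\le\Lambda(U_1)+\Lambda(U_2)\le\kappa^{-2}\big(\operatorname{ess\,sup}(h^1_\infty)^++\operatorname{ess\,sup}(h^2_\infty)^+\big). \tag{9}$$
In particular $\Lambda(P_0)$ is bounded. Lemma 1 therefore gives, for any $V_1,V_2$ of the form (1),
$$\Lambda\big(V_1+V_2(\cdot-y)\big)\le\max\big\{\Lambda(V_1),\Lambda(V_2),\Lambda(P_0)\big\}+o(1)\qquad\text{as }|y|\to\infty. \tag{10}$$
Under the hypotheses of Theorem B, (9) shows that this maximum is at most a constant smaller than $1$, independent of $y$. ∎

## 5. Proof of Theorem C

Put $q(\psi)=\int_{\mathbb S}(|\nabla_{\mathbb S}\psi|^2+\kappa^2\psi^2)$. Let $\lambda(h)$ be the least $\lambda\ge0$ such that $\int_{\mathbb S}h\psi^2\le\lambda\,q(\psi)$ for all $\psi\in H^1(\mathbb S)$. Then
$$\lambda(h)<1\iff\beta(h)>0.$$
Indeed, $\beta(h)$ is the minimum of $q(\psi)-\int h\psi^2$ over $L^2$-normalized $\psi$. If $\lambda(h)<1$, this minimum is at least $(1-\lambda(h))\kappa^2$. If $\beta(h)>0$, choose $\varepsilon>0$ with $\varepsilon\|h\|_\infty\le\beta(h)$. Then $(1+\varepsilon)\int h\psi^2\le q(\psi)$ for all $\psi$.

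Theorem C therefore follows from the identity
$$\inf_{\widetilde W\in L^{N/2}\cap L^\infty}\Lambda(V-\widetilde W)=\max_{i=1,\dots,k,\infty}\lambda(h_i). \tag{11}$$

**Proof of "$\le$" in (11).** Let $E$ be a rotation-invariant measurable set. Apply the definition of $\lambda(h)$ on each sphere contained in $E$, and then (5):
$$\int_EU_hu^2\le\lambda(h)\int_{\mathbb R^N}\frac{|\nabla_{\mathbb S}u|^2+\kappa^2u^2}{r^2}\le\lambda(h)\|\nabla u\|^2. \tag{12}$$
For large $L$, the sets $G_i=B(a_i,1/L)$, $i=1,\dots,k$, and $G_\infty=\{|x|>L\}$ are disjoint. Restrict the singular terms to their cores:
$$P_i=\mathbf 1_{B(a_i,L^{-2})}U_{h_i}(\cdot-a_i),\qquad P_\infty=\mathbf 1_{\{|x|>L^2\}}U_{h_\infty}.$$
Let $P=P_1+\dots+P_k+P_\infty$ and $P_0=0$. Then $P=P_j$ on $G_j$ for every $j$, including $j=0$. Lemma 1 and (12) give
$$\Lambda(P)\le\Big(1+\frac{(k+1)\pi^2}{(2\kappa\log L)^2}\Big)\max_i\lambda(h_i).$$
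This is the shattering lemma, with round balls and an explicit constant. The function $\widetilde W=V-P$ is the sum of $W$ and a bounded function with compact support, so it lies in $L^{N/2}\cap L^\infty$. Now let $L\to\infty$.

**Proof of "$\ge$" in (11).** The potential $V-\widetilde W$ again has the form (1), with the same $h_i$. So it suffices to show that $\Lambda(V)\ge\lambda(h_i)$.

Use polar coordinates $(r,\theta)$ about $a_i$, with the convention $a_\infty=0$. Take $L^2$-normalized functions $\psi\in H^1(\mathbb S)$ and $g\in C_c^\infty((1,2))$. Let
$$u_n=n^{-1/2}\,r^{-\kappa}\,g(\pm n^{-1}\log r)\,\psi(\theta),$$
with the minus sign for a pole and the plus sign for $i=\infty$. The substitution $s=\log r$ gives
$$\|\nabla u_n\|^2=q(\psi)+n^{-2}\int (g')^2,\qquad\int U_{h_i}(\cdot-a_i)\,u_n^2=\int_{\mathbb S}h_i\psi^2.$$
The support of $u_n$ lies in $\{r<e^{-n}\}$ for a pole, and in $\{r>e^n\}$ for $i=\infty$. For large $n$, the difference $V-U_{h_i}(\cdot-a_i)$ is uniformly bounded on the first set and equals $W$ on the second. In both cases its $L^{N/2}$ norm there tends to $0$.

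By (8), $\int Vu_n^2\to\int_{\mathbb S}h_i\psi^2$. Hence $\int_{\mathbb S}h_i\psi^2\le\Lambda(V)\,q(\psi)$, as required. ∎

## 6. The exact condition for localization of binding

This section is not needed for Theorems A–C. In [FMT], condition (2) is shown to be sufficient for localization of binding. The condition $\beta(h^1_\infty+h^2_\infty)>0$ is shown to be necessary but, for $N\ge4$, not sufficient. The proof in §4 identifies the quantity that decides the question.

**Theorem D.** *Let $V_1,V_2$ have the form (1), and let $U_j=U_{h^j_\infty}$. For a unit vector $e$, put $\Gamma(e)=\Lambda(U_1+U_2(\cdot-e))$. Then*
$$\lim_{t\to+\infty}\Lambda\big(V_1+V_2(\cdot-te)\big)=\max\{\Lambda(V_1),\Lambda(V_2),\Gamma(e)\}.$$
*Moreover, $\liminf_{|y|\to\infty}\mu(V_1+V_2(\cdot-y))>0$ if and only if $\mu(V_1)>0$, $\mu(V_2)>0$ and $\sup_e\Gamma(e)<1$.*

*Proof.* Keep the notation of §4, with $y=te$. By scaling, $\Lambda(P_0)=\Gamma(e)$. So (10) gives the upper bound, uniformly in $e$.

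For the lower bound, fix $u\in C_c^\infty(\mathbb R^N\setminus\{0,e\})$. Such functions are dense in $\mathcal D^{1,2}$ because $N\ge3$. For large $t$, the functions $u$, $u(\cdot-y)$ and $u(\cdot/t)$ are supported in $G_1$, $G_2$ and $G_0$ respectively. We showed in §4 that $[P-P_j]_{G_j}\to0$. Testing $\Lambda(P)$ with these three functions and using (8), we obtain
$$\Big(\liminf_{t\to\infty}\Lambda(P)\Big)\|\nabla u\|^2\ge\max\Big\{\int V_1u^2,\ \int V_2u^2,\ \int\big(U_1+U_2(\cdot-e)\big)u^2\Big\}.$$
This proves the formula for the limit. Since the upper bound is uniform in $e$,
$$\limsup_{|y|\to\infty}\Lambda(P)=\max\Big\{\Lambda(V_1),\Lambda(V_2),\sup_e\Gamma(e)\Big\},$$
which gives the last assertion. ∎

By (12), $\Gamma(e)\le\lambda(h^1_\infty)+\lambda(h^2_\infty)$. So in Theorem B, hypothesis (2) can be weakened to $\lambda(h^1_\infty)+\lambda(h^2_\infty)<1$.

## References

[AG] S. B. Allan, F. Gesztesy, *On critical dipoles in dimensions $n\ge3$*, arXiv:2101.09457.

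[BDE] R. Bosi, J. Dolbeault, M. J. Esteban, *Estimates for the optimal constants in multipolar Hardy inequalities for Schrödinger and Dirac operators*, Commun. Pure Appl. Anal. 7 (2008).

[CT] Y. Colin de Verdière, F. Truc, *Confining quantum particles with a purely magnetic field*, Ann. Inst. Fourier 60 (2010); arXiv:0903.0803.

[FMO] V. Felli, D. Mukherjee, R. Ognibene, *On fractional multi-singular Schrödinger operators: positivity and localization of binding*, J. Funct. Anal. 278 (2020); arXiv:1905.05534.

[FMT] V. Felli, E. M. Marchini, S. Terracini, *On Schrödinger operators with multisingular inverse-square anisotropic potentials*, Indiana Univ. Math. J. 58 (2009); arXiv:0711.3363. Numbering follows the arXiv version.

[FMT0] V. Felli, E. M. Marchini, S. Terracini, *On Schrödinger operators with multipolar inverse-square potentials*, J. Funct. Anal. 250 (2007); arXiv:math/0602209.

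[GMNT] F. Gesztesy, M. Mitrea, I. Nenciu, G. Teschl, *Decoupling of deficiency indices and applications to Schrödinger-type operators with possibly strongly singular potentials*, Adv. Math. 301 (2016); arXiv:1509.01748.

[Mo] J. D. Morgan, *Schrödinger operators whose potentials have separated singularities*, J. Operator Theory 1 (1979).

[NN] G. Nenciu, I. Nenciu, *On confining potentials and essential self-adjointness for Schrödinger operators on bounded domains in $\mathbb R^n$*, Ann. Henri Poincaré 10 (2009); arXiv:0811.2982.

[P] Y. Pinchover, *On the localization of binding for Schrödinger operators and its extension to elliptic operators*, J. Anal. Math. 66 (1995).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[Si] B. Simon, *Brownian motion, $L^p$ properties of Schrödinger operators and the localization of binding*, J. Funct. Anal. 35 (1980).
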